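\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sH}{\mathsf{H}}

\begin{document}

\title{The mirror P=W conjecture for acyclic cluster varieties}
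\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mirror P=W conjecture of Harder, Katzarkov and Przyjalkowski predicts that mirror symmetry for log Calabi--Yau varieties reflects the Hodge numbers and exchanges the weight filtration with the perverse filtration. We prove it for Fock--Goncharov dual cluster varieties with an acyclic seed, in every dimension. We make no assumption on the rank of the exchange matrix, on its symmetrizer or on the frozen variables, and the result also covers general symplectic leaves. The two members of such a pair are usually not isomorphic, and they may be non-affine orbifolds. The proof computes their orbifold cohomology by a complex of exterior algebras which is visibly self-mirror. For seeds with oriented cycles we obtain the symmetry of Hodge numbers for the blow-up models of the cluster varieties.
\end{abstract}

\maketitle
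\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview and context}
Mirror compact Calabi--Yau manifolds of dimension $n$ have Hodge numbers related by $(p,q)\mapsto(n-p,q)$. The cohomology of a non-compact log Calabi--Yau variety $U$ carries two further structures. One is Deligne's weight filtration. The other is the perverse filtration of the affinization map $U\to\Spec\Gamma(U,\mathcal O)$. Harder, Katzarkov and Przyjalkowski \cite{HKP} conjectured that mirror symmetry exchanges them.

Cluster varieties \cite{FG} supply mirror pairs of log Calabi--Yau varieties in every dimension. Up to codimension two, each is the interior of a blow-up of a toric variety. Passing to the Fock--Goncharov dual exchanges the boundary divisors containing the centers with the monomials defining the centers \cite{GHK}. In this paper we prove the conjecture for these pairs when the seed is acyclic.

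The main difficulty comes from degenerate exchange matrices. Linear relations among the exchange monomials produce singularities on both sides. On one side they are smoothed by taking general coefficients, and on the other they must be resolved. The simplest instance is the conifold transition of Example \ref{ex:A3}.

We recall the conjecture in \S\ref{sec:background} and state our results in \S\ref{sec:results}.

\subsection{Background}\label{sec:background}
Let $U$ be a smooth variety of dimension $n$ whose affinization $\pi$ is proper. We say that a class in $H^s(U)$ coming from ${}^{\mathfrak p}\mathcal H^i(R\pi_*\QQ[n])$ has \emph{perversity} $n-s+i$. Set
\[
PW_U(u,t,w,y)=\sum \dim\big(\Gr_F^p\Gr^W_{s+b}H^s(U)_{(r)}\big)\,u^pt^sw^by^r,
\]
where $(r)$ denotes the graded piece of perversity $r$. For example, $PW_{\CC^*}=y+utw$.

\begin{conjecture}[\cite{HKP}]\label{conj}
If $U$ and $U^\vee$ are mirror log Calabi--Yau varieties of dimension $n$, then
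\begin{equation}\label{eq:PW}
u^nt^n\,PW_U(u^{-1}t^{-2},t,y,w)=PW_{U^\vee}(u,t,w,y).
\end{equation}
\end{conjecture}

The dual of a smooth cluster variety can be an orbifold, by which we mean a smooth Deligne--Mumford stack. We then use orbifold cohomology \cite{CR},
\[
H^s_\orb(U)=\bigoplus_\gamma H^{s-2\operatorname{age}\gamma}(U_\gamma)(-\operatorname{age}\gamma),
\]
where the $U_\gamma$ are the sectors of the inertia stack. On a sector, the integer $i$ above is read from $R\pi_*\QQ_{U_\gamma}[\dim U_\gamma]$. We write $h^{p,q}(U)=\dim\Gr_F^pH^{p+q}_\orb(U)$. For varieties these definitions reduce to the previous ones.

\subsection{Main results}\label{sec:results}
A \emph{cluster datum} $\bs$ consists of a lattice $N$ of rank $n$, a finite set $Q$, and nonzero vectors $e_i\in N$ and $v_i\in M=\operatorname{Hom}(N,\ZZ)$ for $i\in Q$. We require that the integers $b_{ij}=\langle e_j,v_i\rangle$ satisfy $\operatorname{sign}b_{ij}=-\operatorname{sign}b_{ji}$. Neither family is assumed to be primitive or linearly independent. We draw an arrow $i\to j$ when $b_{ij}>0$, and call $\bs$ \emph{acyclic} if there is no oriented cycle. The \emph{dual} datum $\bs^\vee$ is obtained by exchanging $(N,e_i)$ with $(M,v_i)$.

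In \S\ref{sec:orbifolds} we attach to an acyclic datum an $n$-dimensional orbifold $U$. It depends on general coefficients $\tau$ and a generic stability parameter $\theta$. Special cases are the general fiber of the $\mathcal A$ cluster variety with principal coefficients, smooth models of the $\mathcal X$ cluster variety, and its general symplectic leaves. We write $U^\vee$ for an orbifold attached to $\bs^\vee$.

\begin{mainthm}\label{thmA}
For every acyclic cluster datum, and for all choices of general coefficients and generic stability parameters on the two sides, the pair $(U,U^\vee)$ satisfies the mirror P=W identity \eqref{eq:PW}. In particular, $h^{p,q}(U)=h^{n-p,q}(U^\vee)$.
\end{mainthm}

Theorem \ref{thmA} rests on a formula for the cohomology. A subset $I\subset Q$ is an \emph{anticlique} if $b_{ij}=0$ for all $i,j\in I$. The operators $\nu_i=v_i\wedge\iota_{e_i}$ on $\bigwedge^pM_\CC$ commute for $i$ in an anticlique $I$, and we write $\nu_I$ for their product. For $J\subset Q$ define a complex $\cK_J^{p,\bullet}$ by
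\begin{equation}\label{eq:K}
\cK_J^{p,q}=\bigoplus_{\substack{I\supset J\text{ anticlique}\\ |I|=q}}\nu_I\Big({\textstyle\bigwedge^p}M_\CC\Big).
\end{equation}
The component of the differential from $I$ to $I\cup\{j\}$ is $(-1)^{|\{i\in I\,:\,i>j\}|}\nu_j$, for a fixed total order on $Q$. Finally, set
\[
\Gamma_e=\ker\big((\QQ/\ZZ)^Q\xrightarrow{\,e\,}N\otimes\QQ/\ZZ\big),\qquad
\Gamma_v=\ker\big((\QQ/\ZZ)^Q\xrightarrow{\,v\,}M\otimes\QQ/\ZZ\big).
\]

\begin{mainthm}\label{thmB}
The orbifold cohomology of $U$ is of Hodge--Tate type, and
\begin{equation}\label{eq:formula}
\Gr^W_{2p}H^{p+q}_\orb(U,\CC)\simeq\bigoplus_{(a,b)\in\Gamma_v\times\Gamma_e}H^q\big(\cK^{p,\bullet}_{\supp a\,\cup\,\supp b}\big).
\end{equation}
Only finitely many of the complexes on the right are nonzero.
\end{mainthm}

Here $b$ labels a twisted sector, and $a$ labels a locally constant function on a disconnected stratum. Duality exchanges the two.

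For data with oriented cycles we prove less. Theorem \ref{thm:cycles} gives the symmetry of Hodge numbers for the blow-up models, and makes no assertion about the perverse filtration. We do not prove Conjecture \ref{conj} outside the acyclic cluster setting.

\subsection{Related work}
For earlier evidence for Conjecture \ref{conj}, see \cite{HKP,Lee}. The closest results to ours are due to Lam and Speyer. In \cite{LS1} they prove the curious Lefschetz theorem for even-dimensional Louise cluster varieties of full rank, a class which contains the acyclic ones of that kind. When the seed has a unimodular skew-symmetric form, so that $U\simeq U^\vee$, this already gives the identity \eqref{eq:PW}. In \cite{LS2} they compute the cohomology of acyclic $\mathcal A$ varieties of really full rank by the Gysin complex of the stratification by anticliques. We use the same stratification. The new points are arbitrary rank, where $U$ is a non-affine quotient and only a subcomplex of the Gysin complex contributes, and the comparison with a different, Langlands dual, orbifold. Zhang \cite{Zh} proves a P=W identity of another kind for cluster surfaces, comparing two complex structures on one manifold.

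The complex \eqref{eq:K} has the shape of the complex of Cattani--Kaplan--Schmid \cite{CKS}. That complex is used together with deletion and contraction by Dancso--McBreen--Shende \cite{DMS} for multiplicative hypertoric varieties attached to graphs. The duality of exterior powers in \S\ref{sec:duality} is the mechanism used by Gross--Siebert \cite{GS} for toric degenerations. Our wall-crossing argument combines the Atiyah--Bott--Kirwan argument \cite{Kir} with a cohomological form of the windows of \cite{HL}. Homological mirror symmetry for cluster varieties is studied in \cite{GL,Hl,HS}; we neither use nor prove it.

\medskip
\emph{Conventions.} We work over $\CC$. Cohomology has complex coefficients. The mixed Hodge structure on equivariant cohomology is defined by finite-dimensional approximations of the Borel construction. We put $T_N=\Spec\CC[M]$. For $I\subset Q$, we write $e_I$ and $v_I$ for the corresponding subfamilies.

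\section{Cluster orbifolds}\label{sec:orbifolds}

Until \S\ref{sec:cycles} we fix an acyclic cluster datum $\bs$.

\subsection{The exchange relations}
For $\tau\in(\CC^*)^Q$ and $I\subset Q$, let
\[
Z_I=\{z\in T_N:\tau_iz^{v_i}=1\text{ for all }i\in I\}.
\]
We call $\tau$ \emph{general} if $Z_I=\emptyset$ for every anticlique $I$ with $v_I$ linearly dependent. This holds on a dense open set, and we fix such a $\tau$.

\begin{definition}\label{def:Y}
Put $P_i^\pm=\prod_jx_j^{\max(\pm b_{ij},0)}$. Let $Y\subset T_N\times\Aff^Q\times\Aff^Q$, with coordinates $(z,x,x')$, be defined by
\begin{equation}\label{eq:exchange}
x_ix_i'=P_i^--\tau_iz^{v_i}P_i^+\qquad(i\in Q).
\end{equation}
The torus $G=\Gm^Q$ acts on $Y$ by
\[
z\mapsto z\prod_je_j(g_j)^{-1},\qquad x_i\mapsto g_ix_i,\qquad x_i'\mapsto g_i^{-1}P_i^-(g)\,x_i'.
\]
For $\xi\in Y$ we set $I(\xi)=\{i:x_i(\xi)=0\}$.
\end{definition}

For $m\in M$, the rational function $\zeta^m=z^m\prod_jx_j^{\langle e_j,m\rangle}$ is $G$-invariant.

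\begin{lemma}\label{lem:local}
Let $\xi\in Y$ and $I=I(\xi)$.
\begin{itemize}
\item[(i)] The set $I$ is an anticlique, and $v_I$ is linearly independent.
\item[(ii)] $Y$ is smooth of dimension $n+|Q|$ at $\xi$. The functions $x_i,x_i'$ with $i\in I$ are part of a system of local coordinates.
\item[(iii)] An element $g\in G$ fixes $\xi$ if and only if $\prod_je_j(g_j)=1$ and $x_i(\xi)=x_i'(\xi)=0$ whenever $g_i\neq1$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that there is an arrow between two elements of $I$. By acyclicity, some $i\in I$ has an arrow to an element of $I$ and no arrow from one. Then $P_i^+(\xi)=0$ and $P_i^-(\xi)\ne0$, contradicting \eqref{eq:exchange}. So $I$ is an anticlique, and the $P_i^\pm$ with $i\in I$ are units near $\xi$. Now \eqref{eq:exchange} says that $z\prod_{j\notin I}e_j(x_j)\in Z_I$ at $\xi$. Since $\tau$ is general, this proves (i).

Near $\xi$, the equations with $i\notin I$ determine $x_i'$. The others read $\tau_iz^{v_i}=(P_i^--x_ix_i')/P_i^+$. By (i), they can be solved locally for $|I|$ of the coordinates of $z$. This proves (ii).

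An element $g$ fixing $\xi$ has $g_j=1$ for $j\notin I$. Any $g$ with this property scales $x_i'$ by $g_i^{-1}$ for $i\in I$, and (iii) follows.
\end{proof}

Our induction runs over the following subvarieties. For disjoint $K,R\subset Q$, set
\[
Y(K,R)=\{x_k=x_k'=0\text{ for }k\in K,\quad x_j\ne0\text{ for }j\notin K\cup R\}\subset Y.
\]
It is affine and $G$-stable. By Lemma \ref{lem:local}, it is empty or smooth of pure dimension $n+|Q|-2|K|$, and the divisors $\{x_j=0\}$ with $j\in R$ have simple normal crossings on it.

\begin{definition}
An anticlique $I$ is \emph{admissible} if both $e_I$ and $v_I$ are linearly independent.
\end{definition}

\subsection{Stability}
Let $X=Y(K,R)$. We view $c\in\ZZ^Q$ as a cocharacter of $G$. Let $A(c)\subset X$ be the set of points $\xi$ for which $\lim_{s\to0}c(s)\xi$ exists in $X$. It is closed, because $X$ is affine.

\begin{lemma}\label{lem:limit}
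The set $A(c)$ is empty unless $\sum c_ie_i=0$ and $\supp c\subset K\cup R$. If these hold, then $\xi\in A(c)$ if and only if $I(\xi)\cup\supp c$ is an anticlique and
\[
x_i(\xi)=0\ \text{ when }c_i<0,\qquad x_i'(\xi)=0\ \text{ when }c_i>0.
\]
\end{lemma}

\begin{proof}
Put $I'=I(\xi)\cup\supp c$. The coordinates $(z,x)$ converge exactly when $\sum c_ie_i=0$ and $x_i(\xi)=0$ for $c_i<0$. The $x_i$ which vanish in the limit are those with $i\in I'$. So if the limit exists in $X$, then $I'$ is an anticlique contained in $K\cup R$.

Assume all these conditions. For $i\in I'$ the weight of $x_i'$ is $-c_i$, so $x_i'$ converges unless $c_i>0$ and $x_i'(\xi)\ne0$. For $i\notin I'$ it converges by \eqref{eq:exchange}.
\end{proof}

A \emph{circuit} is a primitive nonzero $c\in\ZZ^Q$ with $\sum c_ie_i=0$ and with minimal support. A rational character $\theta\in\QQ^Q$ is \emph{generic} if $\theta(c)\neq0$ for every circuit $c$.

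Every relation among the $e_i$ is a positive combination of circuits whose nonzero entries have the same signs as those of the relation. The conditions of Lemma \ref{lem:limit} pass to these circuits. So by the Hilbert--Mumford criterion \cite{King}, the $\theta$-semistable locus is, for any $\theta$,
\begin{equation}\label{eq:ss}
X^\theta=X\setminus\bigcup_{c\text{ circuit},\ \theta(c)<0}A(c).
\end{equation}

Let $\theta$ be generic. By Lemma \ref{lem:local}(iii), a point with infinite stabilizer is fixed by a circuit $c$. It lies in both $A(c)$ and $A(-c)$, so it is unstable. Thus $G$ acts on $X^\theta$ with finite stabilizers, and $X^\theta/G$ is a geometric quotient, projective over $X/\!\!/G$. Moreover, $X^\theta=\emptyset$ unless $K$ is admissible.

\begin{definition}
For generic $\theta$, the \emph{cluster orbifold} of $\bs$ is $U=[Y^\theta/G]$.
\end{definition}

As the $e_i$ are nonzero, every circuit has at least two nonzero entries. Hence $Y\setminus Y^\theta$ has codimension at least two, and the affinization of $U$ is $Y/\!\!/G$.

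\subsection{Relation with cluster varieties}
Suppose that $e_i$ is primitive. The quotient of the open set $\{I(\xi)\subset\{i\}\}$ is obtained as follows. Add to $T_N$ the toric divisor $D_i$ of the ray through $e_i$, blow up $\{\tau_iz^{v_i}=1\}\subset D_i$, and remove the strict transform of $D_i$. For non-primitive $e_i$ one obtains the orbifold version of this construction. So up to codimension two, $U$ is the blow-up model of \cite[\S3]{GHK}. Three cases are of particular interest.

\begin{itemize}
\item[(i)] Let the $e_i$ be the unfrozen basis vectors of a skew-symmetrizable seed, and let $(b_{ij})$ be its exchange matrix. There are no circuits, and $U$ is the affine variety defined by the initial exchange relations with general coefficients. By \cite{BFZ}, it is the spectrum of the acyclic cluster algebra with these coefficients.
\item[(ii)] For the dual of a datum as in (i), the coefficients can be removed by a translation of the torus. We obtain a smooth model of the Langlands dual $\mathcal X$ cluster variety.
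\item[(iii)] For a skew-symmetric seed, replace $N$ by its quotient by the kernel of the skew form. This datum gives the quotient of the variety in (i) by the torus of that kernel. Its dual gives a general symplectic leaf of the $\mathcal X$ variety.
\end{itemize}

For skew-symmetric seeds, Arg\"uz and Bousseau \cite{AB} show that the Gross--Siebert mirror construction produces degenerations of these duals, under a smoothness assumption on the $\mathcal X$ side. This is the sense in which $U$ and $U^\vee$ are mirror.

\section{The cohomology of the quotients}\label{sec:cohomology}

In this section $X=Y(K,R)$. We compute $H^*_G(X^\theta)$ for generic $\theta$.

\subsection{The Gysin complex}
For a smooth $G$-variety $X'$ and a closed $G$-stable subset $B$, set
\[
\sH^{p,q}_B(X')=\Gr^W_{2p}H^{p+q}_{G,B}(X'),
\]
where the subscript $B$ denotes supports. We omit it when $B=X'$. The weights on $H^s$ of a smooth variety are at most $2s$ \cite{Del}. Stratifying $B$ and using the Thom isomorphism, we obtain
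\begin{equation}\label{eq:vanish}
\sH^{p,q}_B(X')=0\qquad\text{if }\operatorname{codim}B>q.
\end{equation}

The variety $X$ is the union of the strata $S_I=\{I(\xi)=I\}$, where $K\subset I\subset K\cup R$ is an anticlique with $v_I$ independent. The stratum $S_I$ has codimension $|I\setminus K|$. Let $X_q$ be the closed union of the strata of codimension at least $q$. Put
\[
\cD^{p,q}=\sH^{p,q}_{X_q\setminus X_{q+1}}(X\setminus X_{q+1}).
\]
The boundary maps make $\cD^{p,\bullet}$ a complex. By \eqref{eq:vanish}, the sequence
\[
0\to\sH^{p,q}_{X_q}(X)\to\cD^{p,q}\to\sH^{p,q+1}_{X_{q+1}}(X)
\]
is exact, and its last term embeds in $\cD^{p,q+1}$. So $\sH^{p,q}_{X_q}(X)$ is the space of cocycles. Forgetting supports kills the coboundaries, and gives a map
\begin{equation}\label{eq:cl}
H^q(\cD^{p,\bullet})\longrightarrow\sH^{p,q}(X).
\end{equation}

Let $T_I$ be the quotient of $Z_I$ by the subtorus generated by $e_I$. It is a disjoint union of tori, and
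\begin{equation}\label{eq:TI}
H^r(T_I)=H^0(Z_I)\otimes{\textstyle\bigwedge^r}\big(e_I^\perp/\langle v_I\rangle\big),\qquad e_I^\perp\subset M_\CC.
\end{equation}

\begin{lemma}\label{lem:gysin}
We have $\cD^{p,q}=\bigoplus_{|I\setminus K|=q}H^{p-q}(T_I)$. Up to a nonzero factor depending only on $(p,q)$, the component of the differential from $I$ to $I\cup\{j\}$ is
\[
f\otimes\omega\longmapsto f|_{Z_{I\cup\{j\}}}\otimes\iota_{e_j}\omega.
\]
All other components vanish.
\end{lemma}

\begin{proof}
Normalizing $x_j=1$ for $j\notin I$ gives $[S_I/G]=[(\Aff^{I\setminus K}\times Z_I)/\Gm^I]$. Hence $H^*_G(S_I)=H^*(T_I)\otimes H^*(BH_I)$, where $H_I$ is the identity component of $\ker(\Gm^I\to T_N)$. A class of degree $s$ on $BH_I$ has weight $s$. So the part of weight $2r$ in $H^r_G(S_I)$ is $H^r(T_I)$. The Thom isomorphism now gives the first claim.

The closure of $S_I$ is smooth, and its boundary divisors are the closures of the $S_{I\cup\{j\}}$. The differential is the residue along them. Since $H^r(T_I)$ embeds in $H^r(S_I)$, we may compute it non-equivariantly. The class of $m\in e_I^\perp\cap M$ pulls back to $d\log\zeta^m$, and $\zeta^m$ has order $\langle e_j,m\rangle$ along $x_j=0$. This gives the formula.
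\end{proof}

If $e_j$ lies in the span of $e_I$, then $\iota_{e_j}$ vanishes on $\bigwedge^*e_I^\perp$. Therefore the following is a subcomplex.

\begin{definition}
Let $\cC^{p,\bullet}(K,R)\subset\cD^{p,\bullet}$ be the sum of the terms with $I$ admissible. Composing \eqref{eq:cl} with restriction to $X^\theta$ defines
\[
\varphi_\theta:H^q\big(\cC^{p,\bullet}(K,R)\big)\longrightarrow\sH^{p,q}(X^\theta).
\]
We call a generic $\theta$ \emph{good} for $(K,R)$ if $H^*_G(X^\theta)$ is of Hodge--Tate type and $\varphi_\theta$ is an isomorphism for all $p,q$.
\end{definition}

We will show that every generic $\theta$ is good. We first check that this property is unchanged by wall-crossing. We may then send one coordinate of $\theta$ to infinity, where the quotient splits into two simpler ones.

\subsection{Wall-crossing}

\begin{lemma}\label{lem:wall}
If one generic $\theta$ is good for $(K,R)$, then all are.
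\end{lemma}

\begin{proof}
If $K$ is not admissible, both $\cC(K,R)$ and $H^*_G(X^\theta)$ vanish. Assume that $K$ is admissible. It suffices to compare parameters $\theta_+$ and $\theta_-$ in adjacent chambers. They are separated by the hyperplane of a single pair of circuits $\pm c$, say with $\theta_+(c)>0$. Choose a rational point $\theta_0$ of the common wall lying on no other such hyperplane, and put $X^0=X^{\theta_0}$. By \eqref{eq:ss},
\[
X^{\theta_\pm}=X^0\setminus A_\pm,\qquad A_\pm=X^0\cap A(\mp c).
\]

Let $F\subset X^0$ be the fixed locus of $c$. The semi-invariants defining $X^0$ are $c$-invariant. So a point of $A(\mp c)$ lies in $X^0$ exactly when its limit does, and $A_\pm$ is an affine space bundle over $F$. If $F$ is empty there is nothing to prove. Otherwise, put $C=\supp c$ and $r=|C\setminus K|$. Then
\[
F=X^0\cap Y(K\cup C,R\setminus C).
\]

By Lemmas \ref{lem:local} and \ref{lem:limit}, each $A_\pm$ is smooth of codimension $r$. It is cut out locally by one of $x_i,x_i'$ for each $i\in C\setminus K$, and these functions have nonzero $c$-weight. Write $G=c(\Gm)\times G'$, so that $H^*_G(F)=H^*_{G'}(F)[\eta]$ with $\eta$ of degree $2$ and type $(1,1)$. The Euler class $\epsilon_\pm\in H^*_G(F)$ of the normal bundle of $A_\pm$ is a polynomial of degree $r$ in $\eta$. Its leading coefficient is a nonzero constant, so it is not a zero divisor. The Gysin sequences therefore break into short exact sequences
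\begin{equation}\label{eq:perfect}
0\to H^{s-2r}_G(F)(-r)\to H^s_G(X^0)\to H^s_G(X^{\theta_\pm})\to0.
\end{equation}
In particular, $H^s_G(X^{\theta_+})$ and $H^s_G(X^{\theta_-})$ have the same mixed Hodge numbers.

Now let $\beta\in\cC^{p,q}(K,R)$ be a cocycle, with class $\bar\beta\in\sH^{p,q}(X^0)$. We claim that
\begin{equation}\label{eq:window}
\deg_\eta\big(\bar\beta|_F\big)<r.
\end{equation}
Let $B\subset X_q$ be the union of the closures of the admissible strata of codimension $q$. By \eqref{eq:vanish}, the group $\sH^{p,q}_{X_q\setminus B}(X\setminus B)$ embeds in the sum of the non-admissible terms of $\cD^{p,q}$. So $\beta$ maps to zero in it, and lifts to $\sH^{p,q}_B(X)$. Hence $\bar\beta|_F$ lifts to
\[
\sH^{p,q}_{B\cap F}(F)=\bigoplus_{d\geq0}\eta^d\,\Gr^W_{2(p-d)}H^{(p-d)+(q-d)}_{G',B\cap F}(F).
\]
An admissible set $I\supset K$ does not contain $C$, so it contains at most $r-1$ elements of $C\setminus K$. Thus $B\cap F$ has codimension at least $q-r+1$ in $F$. By \eqref{eq:vanish} for $G'$, the summands with $d\geq r$ vanish. This proves \eqref{eq:window}.

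Suppose that $\bar\beta$ vanishes on $X^{\theta_+}$ or on $X^{\theta_-}$. By \eqref{eq:perfect}, it is the Gysin image of a class $\alpha$, and $\bar\beta|_F=\alpha\,\epsilon_\pm$. Then \eqref{eq:window} forces $\alpha=0$, so $\bar\beta=0$. Hence $\varphi_{\theta_+}$ and $\varphi_{\theta_-}$ have the same kernel. Their targets have the same dimension, and the lemma follows.
\end{proof}

\subsection{Deletion and contraction}
Fix $k\in R$ and put $R'=R\setminus\{k\}$. Let $E=\{x_k=0\}\subset X$. The coordinate $x_k'$ is unconstrained on $E$, so
\[
X\setminus E=Y(K,R'),\qquad E=Y(K\cup\{k\},R')\times\Aff^1.
\]
Sorting the admissible sets according to whether they contain $k$ gives an exact sequence of complexes
\begin{equation}\label{eq:delcon}
0\to\cC^{p-1,\bullet-1}(K\cup\{k\},R')\to\cC^{p,\bullet}(K,R)\to\cC^{p,\bullet}(K,R')\to0.
\end{equation}

\begin{lemma}\label{lem:natural}
Up to signs, the maps \eqref{eq:cl} carry the long exact sequence of \eqref{eq:delcon} to the Gysin sequence
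\[
\cdots\to\sH^{p-1,q-1}(E)\to\sH^{p,q}(X)\to\sH^{p,q}(X\setminus E)\to\sH^{p-1,q}(E)\to\cdots.
\]
\end{lemma}

\begin{proof}
The strata of $X$ are those of $E$ together with those of $X\setminus E$. Compatibility with the first two maps follows from the functoriality of cohomology with supports.

For the connecting map, let $\beta\in\cC^{p,q}(K,R')$ be a cocycle. Extend it by zero to $\tilde\beta\in\cC^{p,q}(K,R)$. Then $d\tilde\beta$ is supported on strata contained in $B=X_{q+1}\cap E$. So $\tilde\beta$ is a cocycle for the stratification of $X\setminus B$, and it defines a class in $\sH^{p,q}_{X_q\setminus B}(X\setminus B)$. The boundary of this class in $\sH^{p,q+1}_B(X)$ is $d\tilde\beta$, and its restriction to $X\setminus E$ is $\beta$. We conclude by the naturality of boundary maps for the inclusion $B\subset E$.
\end{proof}

\begin{theorem}\label{thm:good}
Every generic $\theta$ is good for every $(K,R)$.
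\end{theorem}

\begin{proof}
We use induction on $|R|$. As before, we may assume that $K$ is admissible. If $R=\emptyset$, then $X^\theta=X=S_K$ and $H^*_G(X)=H^*(T_K)$, which is the assertion.

Otherwise choose $k\in R$. By Lemma \ref{lem:wall}, we may take $\theta_k$ so large that every circuit with $\theta(c)<0$ has $c_k\leq0$. If $c_k<0$, then $A(c)\subset E$. If $c_k\leq0$, then the conditions of Lemma \ref{lem:limit} do not involve $x_k'$. By \eqref{eq:ss}, it follows that
\[
X^\theta\setminus E=Y(K,R')^\theta,\qquad X^\theta\cap E=Y(K\cup\{k\},R')^\theta\times\Aff^1.
\]
Restrict the Gysin sequence of Lemma \ref{lem:natural} to $X^\theta$. By induction, $H^*_G(X^\theta)$ is of Hodge--Tate type. The five lemma shows that $\varphi_\theta$ is an isomorphism.
\end{proof}

\section{Mirror symmetry}

\subsection{Orbifold cohomology}

\begin{proof}[Proof of Theorem \ref{thmB}]
The inertia stack of $U$ is the disjoint union of the quotients $[(Y^\theta)^g/G]$ for $g\in G$. Put $K=\{i:g_i\ne1\}$. By Lemma \ref{lem:local}(iii), the fixed locus is empty unless $\prod e_j(g_j)=1$, and then it equals $Y(K,Q\setminus K)^\theta$. This in turn is empty unless $K$ is admissible. In that case $g=\exp(2\pi\sqrt{-1}\,b)$ for a unique $b\in\Gamma_e$, with $\supp b=K$. The nontrivial eigenvalues of $g$ on the tangent space are $g_k$ and $g_k^{-1}$ for $k\in K$. So the age is $|K|$.

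Theorem \ref{thm:good} now shows that $H^*_\orb(U)$ is of Hodge--Tate type. After the shift by the age, the sector $b$ contributes to $\Gr^W_{2p}H^{p+q}_\orb(U)$ the $q$-th cohomology of the complex with terms
\begin{equation}\label{eq:sector}
\bigoplus_{\substack{I\supset\supp b\text{ admissible}\\|I|=q}}H^0(Z_I)\otimes{\textstyle\bigwedge^{p-q}}\big(e_I^\perp/\langle v_I\rangle\big).
\end{equation}

Next we split off the first tensor factor. Fix logarithms of the $\tau_i$. Let $a\in\Gamma_v$, and choose a lift $\tilde a\in\QQ^Q$ with the same support. Then $\sum\tilde a_iv_i\in M$, and we set
\[
f_a=\exp\Big(\sum\tilde a_i\log\tau_i\Big)\,z^{\sum\tilde a_iv_i}.
\]
Let $I$ be admissible. Then $Z_I$ is a torsor under the diagonalizable group with character group $M/\sum_{i\in I}\ZZ v_i$. The torsion subgroup of the latter is $\{a\in\Gamma_v:\supp a\subset I\}$. So the corresponding $f_a$ form a basis of $H^0(Z_I)$, compatibly with restriction to $Z_{I\cup\{j\}}$. By Lemma \ref{lem:gysin}, the complex \eqref{eq:sector} is a direct sum over $a\in\Gamma_v$. The summand $a$ has terms $\bigwedge^{p-|I|}(e_I^\perp/\langle v_I\rangle)$ for admissible $I\supset\supp a\cup\supp b$, and differential $\sum_j\iota_{e_j}$.

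It remains to identify this summand with $\cK^{p,\bullet}_{\supp a\cup\supp b}$. For an anticlique $I$, let $\hat v_I$ be the wedge product of the $v_i$, $i\in I$, in increasing order. Up to sign, $\nu_I$ is $\hat v_I\wedge\prod_{i\in I}\iota_{e_i}$. So $\nu_I=0$ unless $I$ is admissible. For admissible $I$, the map $\omega\mapsto\hat v_I\wedge\omega$ is an isomorphism
\[
{\textstyle\bigwedge^{p-|I|}}\big(e_I^\perp/\langle v_I\rangle\big)\xrightarrow{\ \sim\ }\nu_I\Big({\textstyle\bigwedge^p}M_\CC\Big).
\]
If $j\notin I$ and $I\cup\{j\}$ is an anticlique, then
\[
\nu_j(\hat v_I\wedge\omega)=\hat v_I\wedge v_j\wedge\iota_{e_j}\omega=(-1)^{|\{i\in I\,:\,i>j\}|}\,\hat v_{I\cup\{j\}}\wedge\iota_{e_j}\omega.
\]
So the differentials agree, and \eqref{eq:formula} follows. Finally, an admissible set contains the supports of only finitely many elements of $\Gamma_v$ and $\Gamma_e$.
\end{proof}

\subsection{Hodge numbers}\label{sec:duality}

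\begin{theorem}\label{thm:hodge}
We have $h^{p,q}(U)=h^{n-p,q}(U^\vee)$.
\end{theorem}

\begin{proof}
The data $\bs$ and $\bs^\vee$ have the same anticliques, and duality exchanges $\Gamma_e$ with $\Gamma_v$. A volume element gives an isomorphism
\[
*:{\textstyle\bigwedge^p}M_\CC\to{\textstyle\bigwedge^{n-p}}N_\CC
\]
of representations of $\mathfrak{sl}(M_\CC)$. The endomorphism $m\mapsto\langle e_i,m\rangle v_i$ has trace $b_{ii}=0$. It acts on the source by $\nu_i$, and on the target by $-\nu_i^\vee$, where $\nu_i^\vee=e_i\wedge\iota_{v_i}$.

Hence $(-1)^{|I|}*$, applied to the term $I$, is an isomorphism from the complex $\cK_J^{p,\bullet}$ of $\bs$ to the complex $\cK_J^{n-p,\bullet}$ of $\bs^\vee$. So the summand $(a,b)$ of \eqref{eq:formula} for $U$ matches the summand $(b,a)$ for $U^\vee$. Both cohomologies are of Hodge--Tate type, and the theorem follows.
\end{proof}

\subsection{The perverse filtration}

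\begin{lemma}\label{lem:semismall}
Let $K$ be admissible, $X=Y(K,Q\setminus K)$ and $d=n-2|K|$. For the map $\pi:X^\theta/G\to X/\!\!/G$, the complex $R\pi_*\QQ[d]$ is perverse.
\end{lemma}

\begin{proof}
The map $\pi$ is projective, and its source has pure dimension $d$ and finite quotient singularities. So it suffices to show that $\pi$ is semismall.

A point of $X/\!\!/G$ corresponds to a closed orbit $G\xi$. Let $H$ be the identity component of the stabilizer of $\xi$, and let $h=\dim H$. Let $J$ be the union of the supports of the cocharacters of $H$, and let $r=|J\setminus K|$. By Lemma \ref{lem:local}(iii), only finitely many $H$ occur, and $x_i(\xi)=x_i'(\xi)=0$ for $i\in J$. These equations have codimension $2r$ in $X$. So the points of $X/\!\!/G$ with a given $H$ form a set of dimension at most $d-2r+h$.

By the Hilbert--Mumford criterion, each point of $X$ over the given point has a $G$-translate which tends to $\xi$ under some cocharacter $c$ of $H$. By Lemma \ref{lem:limit}, the points tending to $\xi$ under $c$ form an $H$-stable affine space of dimension $|\supp c\setminus K|\leq r$. This space depends only on the signs of the $c_i$. Since $H$ acts on $X^\theta$ with finite stabilizers, the fiber of $\pi$ has dimension at most $r-h$. We conclude because
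\[
2(r-h)+(d-2r+h)\leq d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Each $X/\!\!/G$ in Lemma \ref{lem:semismall} is a closed subvariety of the affinization $Y/\!\!/G$. So every class in $H^s_\orb(U)$ has perversity $n-s$. By Theorem \ref{thmB}, the Hodge index $p$ occurs only in weight $2p$. Therefore
\[
PW_U(u,t,w,y)=\sum_{p,q}h^{p,q}(U)\,u^pt^{p+q}w^{p-q}y^{n-p-q},
\]
and likewise for $U^\vee$. The left side of \eqref{eq:PW} is then
\[
\sum_{p,q}h^{p,q}(U)\,u^{n-p}\,t^{n-p+q}\,w^{n-p-q}\,y^{p-q}.
\]
By Theorem \ref{thm:hodge}, this is $PW_{U^\vee}(u,t,w,y)$.
\end{proof}

\begin{example}\label{ex:A3}
Consider the quiver $1\to2\leftarrow3$. Let $e_1,e_2,e_3$ be a basis of $N$, and let $v_1=v_3=e_2^*$ and $v_2=-e_1^*-e_3^*$. The coefficients are general when $\tau_1\neq\tau_3$, and a node appears when $\tau_1=\tau_3$. On the dual side there is one pair of circuits, and $U^\vee$ is a small resolution of a node.

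The admissible sets are $\emptyset$ and the three singletons, and only $a=b=0$ contributes to \eqref{eq:formula}. For $p=1$ and $p=2$ the complex $\cK_\emptyset^{p,\bullet}$ is a map $\CC^3\to\CC^3$, of rank $3$ and $2$ respectively. We obtain
\begin{align*}
PW_U&=y^3+u^2t^2w^2y+u^2t^3w+u^3t^3w^3,\\
PW_{U^\vee}&=y^3+utwy^2+ut^2y+u^3t^3w^3.
\end{align*}
The term $u^2t^3w$ accounts for the vanishing sphere. It corresponds to the term $ut^2y$, which accounts for the exceptional curve.
\end{example}

\subsection{Data with oriented cycles}\label{sec:cycles}
Now let $\bs$ be any cluster datum. Let $\Delta$ be a simplicial complex on $Q$ whose faces are anticliques. Assume that for every face $I$, the family $e_I$ is linearly independent if and only if $v_I$ is. Define $Y$ by \eqref{eq:exchange} with general $\tau$, and put
\[
Y_\Delta=\{\xi\in Y:I(\xi)\in\Delta\},\qquad U_\Delta=[Y_\Delta/G].
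\]
Define $U_\Delta^\vee$ in the same way from $\bs^\vee$. These stacks need not be separated, and their mixed Hodge structures are those of equivariant cohomology.

The assumption always holds when the nonempty faces are the singletons. This choice gives the union of the blow-up charts described in \S1.3. If the $e_i$ and the $v_i$ satisfy the same linear relations, as for seeds of full rank, one may also take all anticliques.

\begin{theorem}\label{thm:cycles}
The stacks $U_\Delta$ and $U_\Delta^\vee$ are orbifolds, their orbifold cohomology is of Hodge--Tate type, and $h^{p,q}(U_\Delta)=h^{n-p,q}(U_\Delta^\vee)$.
\end{theorem}

\begin{proof}
In Lemma \ref{lem:local}, acyclicity served only to show that $I(\xi)$ is an anticlique. So that lemma holds on $Y_\Delta$. By the assumption on $\Delta$, every $I(\xi)$ is admissible, and all stabilizers are finite.

Replace each $Y(K,R)$ by its intersection with $Y_\Delta$. Then $\cC=\cD$, and Lemmas \ref{lem:gysin} and \ref{lem:natural} hold unchanged. The induction of Theorem \ref{thm:good} applies with no unstable locus removed, so it needs no wall-crossing. The proofs of Theorems \ref{thmB} and \ref{thm:hodge} then apply with the sum \eqref{eq:K} restricted to the faces of $\Delta$.
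\end{proof}

\begin{thebibliography}{DMS}

\bibitem[AB]{AB} H.~Arg\"uz and P.~Bousseau, \emph{Fock--Goncharov dual cluster varieties and Gross--Siebert mirrors}, J. Reine Angew. Math. 802 (2023).

\bibitem[BFZ]{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005).

\bibitem[CKS]{CKS} E.~Cattani, A.~Kaplan and W.~Schmid, \emph{$L^2$ and intersection cohomologies for a polarizable variation of Hodge structure}, Invent. Math. 87 (1987).

\bibitem[CR]{CR} W.~Chen and Y.~Ruan, \emph{A new cohomology theory of orbifold}, Comm. Math. Phys. 248 (2004).

\bibitem[DMS]{DMS} Z.~Dancso, M.~McBreen and V.~Shende, \emph{Deletion-contraction triangles for Hausel--Proudfoot varieties}, J. Eur. Math. Soc. 26 (2024).

\bibitem[De]{Del} P.~Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES 40 (1971) and 44 (1974).

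\bibitem[FG]{FG} V.~Fock and A.~Goncharov, \emph{Cluster ensembles, quantization and the dilogarithm}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem[GL]{GL} B.~Gammage and I.~Le, \emph{Mirror symmetry for truncated cluster varieties}, SIGMA 18 (2022).

\bibitem[GHK]{GHK} M.~Gross, P.~Hacking and S.~Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. 2 (2015).

\bibitem[GS]{GS} M.~Gross and B.~Siebert, \emph{Mirror symmetry via logarithmic degeneration data II}, J. Algebraic Geom. 19 (2010).

\bibitem[HL]{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015).

\bibitem[HKP]{HKP} A.~Harder, L.~Katzarkov and V.~Przyjalkowski, \emph{P=W phenomena}, Math. Notes 108 (2020).

\bibitem[Hl]{Hl} J.~Hlavinka, \emph{Functorial homological mirror symmetry for acyclic cluster varieties}, arXiv:2611.12751.

\bibitem[HS]{HS} M.~Hu and V.~Shende, \emph{Sinks and mirrors}, arXiv:2611.11660; \emph{Ice and mirrors}, arXiv:2611.21484.

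\bibitem[Kin]{King} A.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. 45 (1994).

\bibitem[Kir]{Kir} F.~Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.

\bibitem[LS1]{LS1} T.~Lam and D.~Speyer, \emph{Cohomology of cluster varieties I: Locally acyclic case}, Algebra Number Theory 16 (2022).

\bibitem[LS2]{LS2} T.~Lam and D.~Speyer, \emph{Cohomology of cluster varieties II: Acyclic case}, J. Lond. Math. Soc. 108 (2023).

\bibitem[Le]{Lee} S.~Lee, \emph{Mirror P=W conjecture and extended Fano/Landau--Ginzburg correspondence}, Adv. Math. 444 (2024).

\bibitem[Zh]{Zh} Z.~Zhang, \emph{The P=W identity for cluster varieties}, Math. Res. Lett. 28 (2021).

\end{thebibliography}

\end{document}
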